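# Morphing Triangle Contact Representations: Optimal Length and Optimal Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study morphs between contact representations of an $n$-vertex plane triangulation. In an *RT-representation*, each vertex is the lower-right half of an axis-parallel rectangle. Angelini, Chaplick, Cornelsen, Da Lozzo, and Roselli characterized the pairs of RT-representations that can be morphed within this family. They showed that $\mathcal O(n^2)$ linear morphs suffice for these pairs, and left the resolution of the morph open.

We improve their theorem in two directions, and both bounds are tight up to constant factors. If the intermediate triangles may have any shape, then *every* pair of RT-representations can be morphed with $\mathcal O(n)$ linear morphs, and $\Omega(n)$ are sometimes necessary. If all intermediate representations must be RT-representations, then every pair that admits a morph admits one with $\mathcal O(n^2)$ linear morphs and resolution $\Omega(\min\{\rho_1,\rho_2,2^{-n}\})$, where $\rho_1,\rho_2$ are the resolutions of the inputs. The term $2^{-n}$ cannot be avoided, even for inputs of resolution $\Omega(1/n)$.

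## 1 Introduction

A morph shows how one geometric representation of a graph turns into another. For node-link diagrams, much is known about how many elementary steps this takes and how small the features of the drawing become on the way. We address both questions for contact representations by triangles.

A *triangle representation* of a plane graph $G$ assigns a triangle $\Delta(v)$ to each vertex $v$. The triangles have disjoint interiors, two of them intersect exactly when their vertices are adjacent, and they induce the embedding of $G$. It is an *RT-representation* if each triangle is the lower-right half of an axis-parallel rectangle. A *triangle morph* (an *RT-morph*) is a continuous path of triangle representations (of RT-representations). A morph is *linear* if each corner moves along a segment at constant speed. A concatenation of $\ell$ linear morphs is *piecewise linear of length $\ell$*.

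The *resolution* $\rho(R)$ of a representation $R$ is the length of the shortest side of a triangle divided by the diameter of the union of all triangles. The resolution of a morph is the smallest resolution that occurs in it.

**Morphs of Node-Link Diagrams.** Cairns [5] proved that straight-line drawings of a plane triangulation can be morphed into each other. Alamdari et al. [3] showed that $\Theta(n)$ linear morphs are sufficient and sometimes necessary. Floater and Gotsman [11] interpolate the weights of a barycentric system instead, and Di Battista and Frati [9] analyzed the resolution of this method. Erickson and Lin [10], building on Chambers et al. [7], observed that changing the weights of one edge at a time gives linear morphs. Barrera-Cruz, Haxell, and Lubiw [4] morph between Schnyder drawings by flipping triangles.

**Morphs of Contact Representations.** Every plane triangulation has triangle representations, and these are closely tied to its Schnyder woods [12]. Angelini et al. [1] gave an $\mathcal O(n^2)$-time test for the existence of a piecewise linear RT-morph between two RT-representations. For positive instances they compute a morph of length $\mathcal O(n^2)$ in $\mathcal O(n^3)$ time. Separating triangles, or different topmost vertices, can make the answer negative. They also asked for bounds on the resolution, and noted that the natural attempt to control it would take cubically many steps. For rectangular duals, Chaplick et al. [8] overcome a similar obstruction by allowing more general intermediate shapes, again with $\mathcal O(n^2)$ steps.

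**Our Contribution and Outline.** Sections 2 and 3 contain definitions and geometric tools. In Section 4, we strengthen the theorem of [1] within its own model. With the same asymptotic length and running time, we guarantee resolution $\Omega(\min\{\rho(R_1),\rho(R_2),2^{-n}\})$ (Theorem 2).

In Section 5, we remove the obstruction and reduce the length from quadratic to linear, at the price of letting the triangles change shape. Any two RT-representations of a plane triangulation are joined by a triangle morph of length $\mathcal O(n)$ (Theorem 3). The idea is to borrow one corner of an outer triangle and pass it through the representation. Each contact that it takes over releases another corner and reverses an edge, so a directed cycle can be reversed without flipping the faces inside it. In these morphs, two triangles occasionally touch along a segment. We realize the intermediate configurations by harmonic equations, following Kenyon and Sheffield [14], Aerts and Felsner [2], and, for a reflex corner, Haas et al. [13].

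In Section 6, we show that both bounds are optimal (Theorems 4 and 5). One proof is outlined in the text and given in full in the Appendix.

## 2 Definitions and Preliminaries

**Basics.** Throughout, $G$ is a simple plane triangulation with $n\ge4$ vertices. Running times count arithmetic operations. An *angle* is a pair $(v,f)$ of a vertex and an incident face. The *medial graph* $M$ has a vertex $c(e)$ for each edge $e$ of $G$. For each angle, it has an edge joining the vertices of the two edges that form this angle. Its faces are a *piece* $D(v)$ for each vertex $v$ and a *gap* $D(f)$ for each face $f$ of $G$.

**Schnyder Woods.** A *3-orientation* directs the inner edges so that inner vertices have out-degree three and outer vertices have out-degree zero. Name the outer vertices $X_r,X_b,X_g$ in counter-clockwise order. Each 3-orientation then has a unique coloring in red, blue, and green that makes it a *Schnyder wood* [16]. We use three standard properties.

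- **(S1)** Each inner vertex has one outgoing edge of each color. Incoming edges between two consecutive outgoing edges have the third color.
- **(S2)** Each color class is a tree directed towards the outer vertex of that color.
- **(S3)** Reversing the green edges gives an acyclic digraph.

A face is *oriented* if its boundary is a directed cycle. To *flip* it is to reverse this cycle.

**RT-Representations.** In an RT-representation $R$, the topmost outer triangle is $\Delta(X_r)$. We say that $R$ *corresponds* to a Schnyder wood $T$ if, for each red (blue, green) edge $u\to v$, the top (left, right) corner of $\Delta(u)$ lies on the horizontal (vertical, diagonal) side of $\Delta(v)$. We call $R$ *degenerate* if three triangles share a point.

The following facts are from [1, 12]. Each wood corresponds to a non-degenerate RT-representation, and each RT-representation $R$ corresponds to at least one wood. The points where three triangles of $R$ meet represent edge-disjoint oriented faces. The woods of $R$ arise from any one of them by flipping arbitrary subsets of these faces.

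**Theorem 1** (Angelini et al. [1])**.** *Two RT-representations of $G$ admit a piecewise linear RT-morph if and only if their topmost vertices agree and their woods are joined by a sequence of face flips. In this case, a sequence of $\mathcal O(n^2)$ flips can be computed in $\mathcal O(n^3)$ time.*

**Regular Representations.** A triangle representation is *regular* if

- the outer triangles enclose a triangular region $\Gamma$,
- no three triangles share a point, and
- the two triangles of each inner edge meet in a single point, which is a corner of exactly one of them.

Direct each inner edge away from the triangle that owns this corner. There are $3(n-3)$ inner edges and only corners of inner triangles can occur, so this gives a 3-orientation. Non-degenerate RT-representations are regular.

A regular representation or an RT-representation is *canonical* if $\Gamma$ has corners $(0,0),(0,1),(1,1)$, and $\Delta(X_r),\Delta(X_b),\Delta(X_g)$ are the point reflections of $\Gamma$ in the midpoints of its top, left, and diagonal side, respectively.

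## 3 Geometric Tools

We start with a standard degree argument.

**Lemma 1.** *Let $H$ be a connected plane graph whose faces are bounded by cycles, and draw $H$ with straight edges. Suppose that the outer cycle and the boundary of each inner face are mapped homeomorphically onto boundaries of triangles, preserving orientation. Then the drawing is plane, and the inner faces tile the outer triangle.*

*Proof.* Extend the drawing to the closed disk by a homeomorphism on each inner face. The winding numbers of the inner faces add up to that of the outer cycle. Hence a generic point has one preimage if it lies in the outer triangle, and none otherwise.

The map is open on the interior of the disk, because the two faces at an edge lie on opposite sides of it and the angles at a vertex sum to a positive multiple of $2\pi$. So interior points are mapped into the interior of the outer triangle. Two of them with the same image would give an open set that is covered twice. ∎

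**Lemma 2.** *(a) An RT-representation $R$ can be made canonical by a piecewise linear RT-morph of length $\mathcal O(1)$ and resolution $\Omega(\rho(R))$. Afterwards, all sides have length at least $\rho(R)$.*

*(b) A regular representation can be made canonical, for any counter-clockwise naming of the outer vertices, by a piecewise linear triangle morph of length $\mathcal O(1)$.*

*Proof.* (a) Let $d$ be the diameter of $R$. Move each outer triangle linearly to the corresponding reflection of $\Gamma$. Each stays beyond the line through its side of $\Gamma$. At each corner of $\Gamma$, one of the two triangles that meet there keeps its own corner at that point, so these two do not overlap. Next, stretch the axes until both legs of $\Gamma$ have length $d$. In both steps, the diameter stays $\mathcal O(d)$ and no side gets shorter than the shortest side of $R$. Finally, translate and scale uniformly.

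(b) Shrink each outer triangle within itself until its base is a side of $\Gamma$ and its apex is close to the midpoint of that side. It now lies in the corresponding reflection of $\Gamma$, and we expand it to this reflection. It remains to apply an orientation-preserving affine map. By polar decomposition, this is a composition of three maps whose linear parts have no eigenvalue in $(-\infty,0]$. Each of these is realized by a linear morph. ∎

The next lemma is an algebraic form of the observation in [7, 10]. The rows of $P_s$ are the positions of the corners.

**Lemma 3.** *Let $L_s=L_0-s\,uv^{\top}$ be invertible for all $s\in[0,1]$, and let $L_sP_s=C$. Then $P_s$ runs monotonically along the segment from $P_0$ to $P_1$.*

*Proof.* Let $g=L_0^{-1}u$ and $\kappa=v^\top g$. Since $\det L_s=(1-s\kappa)\det L_0$, we have $1-s\kappa>0$ on $[0,1]$. Substitution shows that $P_s=P_0+\frac{s}{1-s\kappa}\,g\,v^\top P_0$, and the scalar factor is increasing in $s$. ∎

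The last tool is a planar case of the all-minors matrix-tree theorem [6].

**Lemma 4.** *Let $H$ be a plane graph. Fix three vertices of its outer cycle, the roots, at the corners of a triangle, preserving orientation. Require every other vertex to be a convex combination, with given positive weights, of some of its neighbors, and direct arcs from the vertex to these neighbors. If every vertex has a directed path to a root, then this system has a unique solution.*

*Suppose also that $x,y,z$ lie in counter-clockwise order on an inner face and are joined to the roots by three disjoint directed paths. Then they are mapped to a non-degenerate counter-clockwise triangle.*

*Proof.* Let $W$ be the matrix of weights among the non-roots. Its spectral radius is less than one, so the solution is unique and $\det(I-W)>0$.

Form a square matrix $N$ with a column for each vertex, the roots last. Its rows are the equations of the non-roots, followed by the unit vectors of $x,y,z$. Taking the Schur complement gives $\det N=\det(I-W)\det\beta$, where the rows of $\beta$ are the barycentric coordinates of $x,y,z$.

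By multilinearity, $\det N$ is a positive combination of the determinants obtained by letting each non-root choose a single arc, of weight one. If the chosen arcs contain a cycle, then the rows of this cycle sum to zero. Otherwise, they form a forest and the factor $\det(I-W)$ is one. The term is then zero if two of $x,y,z$ reach the same root. If they reach distinct roots, then they do so along disjoint paths, which preserve the cyclic order, and the term is one.

The three given paths extend to such a forest. Hence $\det\beta>0$. ∎

## 4 A Morphing Algorithm with Optimal Resolution

This section is devoted to the following theorem.

**Theorem 2.** *Let $R_1$ and $R_2$ be RT-representations of an $n$-vertex plane triangulation that admit a piecewise linear RT-morph. In $\mathcal O(n^3)$ time we can compute one of length $\mathcal O(n^2)$ and resolution $\Omega(\min\{\rho(R_1),\rho(R_2),2^{-n}\})$.*

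As in [1], we realize a flip by passing through a degenerate representation. Between flips, we keep every diagonal evenly subdivided.

### 4.1 From Distributions to RT-Representations

Fix a Schnyder wood $T$. In a corresponding representation, the gap of an inner face $f$ is a triangle, possibly shrunk to a point. It is bounded by the diagonal of a vertex $d(f)$, the vertical side of a vertex $\ell(f)$, and the horizontal side of a vertex $t(f)$. These vertices depend only on $T$ and $f$.

For $w\ne X_r,X_b$, let $F(w)=\{f: d(f)=w\}$ and $k(w)=|F(w)|$. Then $k(w)-1$ is the number of green edges entering $w$. There are $n-3$ green edges, so
$$\sum_w k(w)<2n\qquad\text{and}\qquad\prod_w k(w)\le 2^{n-3}.\tag{1}$$

A *distribution* $\mu$ assigns nonnegative numbers to the inner faces that sum to one on each $F(w)$. The *height network* has an arc $d(f)\to\ell(f)$ of weight $\mu_f$ for each inner face $f$, and the *width network* has an arc $d(f)\to t(f)$ of the same weight. Each arc is a red edge, a blue edge, a reversed green edge, or ends in $X_r$ or $X_b$. By (S3), both networks are acyclic.

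The weight $\mu(\pi)$ of a path $\pi$ is the product of the weights of its arcs. Let $\mathrm{ht}(v)$ and $\mathrm{wd}(v)$ be the total weights of all paths from $X_g$ to $v$ in the two networks. We call $\mu$ *feasible* if it vanishes only on oriented faces and $\mathrm{ht}(v),\mathrm{wd}(v)>0$ for all inner vertices $v$.

**Lemma 5.** *The canonical RT-representations corresponding to $T$ are in bijection with the feasible distributions. The gap of $f$ occupies the fraction $\mu_f$ of its diagonal, and an inner triangle $\Delta(v)$ has height $\mathrm{ht}(v)$ and width $\mathrm{wd}(v)$. If two feasible distributions differ on only one set $F(w)$, then their representations define a linear RT-morph.*

*Proof.* Given a representation, read off the fractions $\mu_f$. The vertical side of $\Delta(v)$ is covered by the gaps with $\ell(f)=v$. So the heights satisfy
$$\mathrm{ht}(v)=\sum_{\ell(f)=v}\mu_f\,\mathrm{ht}(d(f)),\qquad \mathrm{ht}(X_g)=1,$$
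and hence equal the path sums. The same holds for the widths.

Conversely, let $\mu$ be feasible. Delete from $M$ the three edges of the outer angles. Give the gap of $f$ height $\mu_f\,\mathrm{ht}(d(f))$ and width $\mu_f\,\mathrm{wd}(d(f))$. This assigns a vector to each edge, since each edge bounds exactly one gap. The vectors sum to zero around each inner face, so they determine the positions of all vertices up to translation.

Two oriented faces that share an edge $u\to v$ cover a whole side of $\Delta(v)$, so $\mu$ does not vanish on both. Thus the gaps of size zero are pairwise disjoint. Contract each of them to a point and apply Lemma 1. At such a point, exactly the three triangles of a face meet.

Finally, each path passes through $w$ at most once. Hence all positions are affine functions of the restriction of $\mu$ to $F(w)$. Convex combinations of the two given distributions are feasible, which proves the last claim. ∎

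The *uniform* distribution is $\bar\mu_f=1/k(d(f))$, and we denote its representation by $U(T)$. By (1), every path $\pi$ satisfies $\bar\mu(\pi)\ge2^{3-n}$.

### 4.2 Reaching the Uniform Representation

By Lemma 5, we can reach $U(T)$ in $n-2$ steps by making one diagonal uniform at a time. To control the resolution, we proceed more gradually.

**Lemma 6.** *Let $R$ be a canonical RT-representation corresponding to $T$ whose sides have length at least $\rho$. There is a piecewise linear RT-morph of length at most $4n^2$ from $R$ to $U(T)$ in which all sides have length at least $\frac12\min\{\rho,2^{-n}\}$.*

*Proof.* Let $\mu$ be the distribution of $R$, and let $\mu^s=(1-s)\mu+s\bar\mu$ for $0\le s<1$, with $\mu^1=\bar\mu$. By the inequality of arithmetic and geometric means, each path satisfies $\mu^s(\pi)\ge\mu(\pi)^{1-s}\,2^{-ns}$. Since $x\mapsto x^{1-s}$ is subadditive, the height of $v$ under $\mu^s$ is at least
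$$2^{-ns}\sum_\pi\mu(\pi)^{1-s}\ \ge\ 2^{-ns}\Big(\sum_\pi\mu(\pi)\Big)^{1-s}\ \ge\ \min\{\rho,2^{-n}\}.$$
The same bound holds for its width.

Let $\delta=1/(4n)$. For $s=0,\delta,\dots,1-\delta$, replace $\mu^s$ by $\mu^{s+\delta}$ on one set $F(w)$ at a time. Since $\mu^s_f\ge\mu_f/k(d(f))$, every distribution $\nu$ that occurs in this round satisfies
$$\nu_f\ \ge\ \mu^s_f-\delta\mu_f\ \ge\ \big(1-\delta k(d(f))\big)\,\mu^s_f .$$
By (1), $\nu(\pi)\ge\big(1-\delta\sum_wk(w)\big)\mu^s(\pi)\ge\frac12\mu^s(\pi)$ for every path. So $\nu$ is feasible and satisfies the claimed bound. By Lemma 5, each replacement is a linear morph. ∎

### 4.3 Flipping a Face

**Lemma 7.** *If $T'$ arises from $T$ by flipping a face $f$, then two linear RT-morphs take $U(T)$ to $U(T')$, and all sides have length at least $2^{3-n}$ throughout.*

*Proof.* Since $f$ is oriented, each of the three sides bounding its gap also bounds another gap. Modify the uniform distribution on $F(d(f))$ by giving $f$ the value zero and the other faces equal values. In both networks, each inner vertex still has an incoming arc of positive weight, and hence a path of positive weight from $X_g$. By (1), this weight is at least $2^{3-n}$.

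Thus the distribution is feasible. Its representation $R^*$ is one linear morph away from $U(T)$. The three triangles of $f$ share a point in $R^*$, so $R^*$ also corresponds to $T'$. On each diagonal of $R^*$, the gaps other than $f$ have equal size. Hence, with respect to $T'$, the distribution of $R^*$ is uniform except on the set containing $f$. A second linear morph leads to $U(T')$. Heights and widths vary linearly in both morphs. ∎

**Proof of Theorem 2.** Let $T_1,T_2$ be woods of $R_1,R_2$. By Lemmas 2(a) and 6, we can morph $R_i$ to $U(T_i)$. We connect $U(T_1)$ to $U(T_2)$ by applying Lemma 7 along the flip sequence of Theorem 1. Canonical representations have constant diameter, so the resolution is as claimed. Each of the $\mathcal O(n^2)$ representations is computed in linear time by evaluating the two acyclic networks. ∎

## 5 A Morphing Algorithm with Optimal Length

We now allow arbitrary triangles during the morph.

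**Theorem 3.** *Let $R_1$ and $R_2$ be triangle representations of an $n$-vertex plane triangulation, each of which is an RT-representation or is regular. There is a piecewise linear triangle morph of length $\mathcal O(n)$ between them. It can be computed in $\mathcal O(n^{5/2})$ time.*

We first describe the intermediate configurations (Section 5.1) and show that all of them can be drawn (Section 5.2). We then move between neighboring configurations (Section 5.3) and find a short route (Section 5.4).

### 5.1 Schemes

The *frame* is the triangle with corners $O=(0,1)$, $B=(0,0)$, and $A=(2,1)$. We keep $\Delta(X_b)$ in its canonical position, along $OB$. We give $\Delta(X_r)$ the corners $O,A,(2,2)$. All other vertices, including $X_g$, are *movable* and are drawn inside the frame.

Delete from $M$ the edges of the outer angles at $X_r$ and $X_b$. Identify $c(X_rX_b)$, $c(X_bX_g)$, and $c(X_gX_r)$ with $O$, $B$, and $A$. The outer cycle now consists of a path along $X_r$, a path along $X_b$, and the edge $AB$ of $D(X_g)$.

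Direct the two outer edges at $X_g$ away from $X_g$. Consider an orientation of the inner edges in which $X_r$ and $X_b$ have no outgoing edge and each movable vertex has three, except for one vertex $v$, the *holder*, which has two. The 3-orientations are the case $v=X_g$.

For each edge $e$ leaving a movable vertex $u$, declare $c(e)$ a *corner* of $D(u)$. The holder needs one more corner, the *spare corner* $p$. A *scheme* consists of such an orientation and one of the following positions for $p$.

- **Free**, in an angle $(v,f)$ of an inner face. The vertex $p$ subdivides the edge of this angle, and we add an edge from $p$ to the opposite vertex of $D(f)$.
- **Shared**, at an edge $e$ entering $v$. Here $p=c(e)$ is a corner of two pieces.
- **Flush**, at an edge $e=v\to w$ other than $X_gX_b$. The vertex $c(e)$ is stretched into an edge along which $v$ touches $w$, and both ends of this edge are corners of $D(v)$. For $e=X_gX_r$, one end is $A$, and we call this the *home* position.

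Let $H$ be the resulting plane graph. The corners divide the boundary of each piece into three *sides*. The outer paths along $X_r$ and $X_b$ also count as sides, one for each of these vertices. The corners of a gap are its three vertices other than a free $p$. Apart from $O,A,B$ and a free or shared $p$, every vertex of $H$ is interior to exactly one side, its *host*.

A *system* for a scheme fixes $O,A,B$ and has the following equations.

- For a side with ends $y,y'$ and interior vertices $y_1,\dots,y_m$ in this order, it has the equations $y_i=(1-\lambda_i)y+\lambda_iy'$, for some *ratios* $0<\lambda_1<\dots<\lambda_m<1$.
- For a free or shared $p$, it has an equation
$$p=\alpha a+\beta b+\gamma o,\qquad\alpha,\beta,\gamma>0,\quad\alpha+\beta+\gamma=1.\tag{2}$$
 Here $a,b$ are the other corners of $D(v)$, and $o=c(e')$, where $e'$ is the edge opposite to $v$ in a face $f$.

If $p$ is free, then $f$ is the face containing it. If $p$ is shared at $e$, then either end of $e$ may play the role of $v$, and $f$ may be either face at $e$. In this case we also admit convex combinations of equations of these four kinds.

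### 5.2 Realizing a Scheme

Let $\mathcal D$ be the digraph on the vertices of $H$ with arcs from the left-hand side of each equation to the vertices on its right-hand side. We call $O,A,B$ the *roots*.

**Lemma 8.** *Every vertex has a path in $\mathcal D$ to a root. The three corners of every piece and of every gap are joined to the roots by three disjoint paths in $\mathcal D$.*

**Outline of the proof.** We use Menger's theorem. The part that is cut off by two vertices spans a planar contact graph in which almost every corner creates an edge. By Euler's formula, this graph, with one vertex added for the exterior, must be maximal planar and contain the holder in its interior. But then there is no room for a spare corner. The full proof is in the Appendix.

**Lemma 9.** *Every system for a scheme has a unique solution. The solution is a plane drawing of $H$ in which each piece is a triangle with the designated corners. It is thus a triangle representation of $G$.*

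We call it a *realization* of the scheme.

*Proof.* The equations of a side are equivalent to equations that express each interior vertex as a positive convex combination of its two neighbors on the side. Given these equations, $a-p$ is a fixed positive multiple of $a'-p$, where $a'$ is the neighbor of $p$ on the side from $p$ to $a$. The same holds for $b$, and $o$ is a neighbor of $p$. So the system is equivalent to one of the form in Lemma 4. Each arc of $\mathcal D$ expands to a directed path along a side, or to the edge $po$.

Expand three disjoint paths of $\mathcal D$ in this way. They can now meet only in the interior of a side $s$. If one of them traverses $s$ from $p$ to the other end, then no other path visits the interior of $s$, since it would have to continue to an end of $s$. Otherwise, two paths visit the interior of $s$ and leave through different ends. If they overlap, we exchange their continuations. This yields three disjoint directed paths for the new system.

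By Lemmas 8 and 4, the solution is unique. Moreover, the corners of each piece, and of each gap that is not split by a free corner, form a counter-clockwise triangle. If $p$ is free, then by (2) the three faces of $H$ at $p$ have the same orientation, and one of them is $D(v)$. The interior vertices of each side appear in the correct order. Hence Lemma 1 applies. ∎

### 5.3 Moving the Spare Corner

The positions of $p$ around its holder alternate between angles and edges. A *move* takes $p$ from an angle to one of its two edges, or back, if that position is allowed.

**Lemma 10.** *Any realization of a scheme can be transformed by at most two linear triangle morphs into a realization of the scheme obtained by a move. Any two realizations of a scheme in home position are joined by at most $3n$ linear triangle morphs.*

*Proof.* Changing the equation of $p$, or the ratios on a single side, is a rank-one change of the matrix of the system. By Lemmas 3 and 9, interpolating between two systems that differ in this way gives a linear morph. Treating the sides one by one proves the second claim.

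For the first claim, let $p$ be free in the angle $(v,f)$, let $vw$ be an edge of this angle, and let $o$ be as in (2).

Suppose that $vw$ leaves $v$, say $a=c(vw)$. Then $a$ and $o$ are consecutive vertices on a side of $w$. Interpolate (2) to an equation $p=\alpha'a+\gamma'o$ with $\alpha',\gamma'>0$. This equation places $p$ at a fixed ratio on that side, strictly between $a$ and $o$. Thus the final system is equivalent to a system for the flush scheme, and all earlier systems belong to the free scheme. By Lemmas 3 and 9, we obtain a linear morph. Every system for the flush scheme arises as such a limit, so the reverse move also takes one linear morph.

Suppose that $vw$ enters $v$. Then $c(vw)$ is the first interior vertex on a side that starts at $p$. Decrease its ratio to zero. The final system says $c(vw)=p$, and after this identification it is a system for the shared scheme. Again we obtain a linear morph. For the reverse move, we first use one linear morph to change the equation of the shared corner to one of the kind $(v,f)$. The system is then such a limit. ∎

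If $p$ is shared at an edge $w\to v$, we can *hand over*: we reverse the edge and declare $w$ the holder. This changes neither $H$, nor its corners, nor the admissible systems.

### 5.4 A Tour of Linear Length

**Lemma 11.** *Let $T_1$ and $T_2$ be 3-orientations. The home scheme of $T_1$ can be turned into the home scheme of $T_2$ by $\mathcal O(n)$ moves and hand-overs.*

*Proof.* Let $E^*$ be the set of edges on which $T_1$ and $T_2$ differ, directed as in $T_1$. Every vertex has equal in-degree and out-degree in $E^*$, at most three, and no edge of $E^*$ meets an outer vertex. Consider the components of the graph formed by the movable vertices and $E^*$. Each has an Euler tour, and $X_g$ is a component by itself.

By (S2), every inner vertex has a directed path to $X_g$ in $T_1$. So we can *select*, for each component $C\ne\{X_g\}$, an edge $e_C$ leaving $C$, such that the selected edges form a tree on the components that is directed towards $X_g$.

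The procedure $\mathrm{tour}(C)$ starts with $p$ at $e_C$, held by the end of $e_C$ in $C$. It follows an Euler tour of $C$ against the edge directions: it moves $p$ around the current holder to the next edge of the tour and hands over. At the end, it moves $p$ back to $e_C$.

In addition, when a vertex $u$ becomes the holder for the first time, $p$ first makes one full turn around $u$. Whenever $p$ is at a selected edge $e_{C'}$ entering $u$ during this turn, we hand over, run $\mathrm{tour}(C')$, and hand back.

To start the process, we sweep $p$ from its home position over all inner edges at $X_g$, treating the selected edges in the same way. Then we return $p$ home.

Each edge of $E^*$ is reversed once, each selected edge twice, and no other edge is reversed. The spare corner makes at most five turns around each vertex $u$, and a turn takes at most $2\deg(u)$ moves. The total is $\mathcal O(n)$. ∎

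**Proof of Theorem 3.** If $R_i$ is an RT-representation, we first make it non-degenerate, and hence regular. This takes $\mathcal O(n)$ steps by Lemma 2(a) and the remark opening Section 4.2. By Lemma 2(b), we may then assume that both representations are canonical for the same naming of the outer vertices.

With one linear morph, move the corner $(1,0)$ of $\Delta(X_g)$ to $A$, and the corners $(1,1)$ and $(1,2)$ of $\Delta(X_r)$ to $A$ and $(2,2)$. This turns $R_i$ into a realization of the home scheme of its 3-orientation. Lemmas 10 and 11 connect the two realizations by $\mathcal O(n)$ linear morphs.

Each step requires solving one system of the form in Lemma 4. Its matrix $I-W$ has a planar sparsity pattern and needs no pivoting, as it is a nonsingular M-matrix. Nested dissection [15] solves it in $\mathcal O(n^{3/2})$ time. ∎

## 6 Lower Bounds

No morph has better resolution than its two ends. The next theorem shows that the third term in Theorem 2 is also necessary, even for morphs that are not piecewise linear.

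**Theorem 4.** *For every $n\ge8$, some $n$-vertex plane triangulation has two RT-representations of resolution $\Omega(1/n)$ that admit a piecewise linear RT-morph, such that every RT-morph between them has resolution at most $2^{7-n}$.*

*Proof.* Let $m=n-6$. Take a path $x_0,\dots,x_m$ and two vertices $y,z$ adjacent to all its vertices. Surround this graph by the outer triangle. Join $X_g$ to $z,x_m,y$, join $X_r$ to $y,x_0$, and join $X_b$ to $x_0,z$.

In a 3-orientation, each of $y,z,x_0$ has two edges to outer vertices and one further outgoing edge. Let $y\to x_i$ and $z\to x_j$ be those of $y$ and $z$. Since $x_0$ cannot point to both $y$ and $z$, we have $i=0$ or $j=0$. The out-degrees then force $x_{h+1}\to x_h$ exactly for $h<\max\{i,j\}$. Denote this wood by $T_{i,j}$.

Consecutive woods in the sequence $T_{0,m},\dots,T_{0,0},\dots,T_{m,0}$ differ by a face flip. By Theorem 1, $R_1=U(T_{0,m})$ and $R_2=U(T_{m,0})$ admit a piecewise linear RT-morph.

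By (S1), the green edges of $T_{0,m}$ lead from $y,z,x_m$ to $X_g$ and from $x_0,\dots,x_{m-1}$ to $z$. So $\prod_wk(w)=4(m+1)$, and $R_1$ has resolution $\Omega(1/n)$. The same holds for $R_2$ by symmetry.

Consider any RT-morph from $R_1$ to $R_2$. By continuity, the topmost vertex does not change, and the times at which the representation corresponds to a given wood form a closed set. Suppose that $T_{0,0}$ never occurs. Since $[0,1]$ is connected, some representation then corresponds to both $T_{0,j}$ and $T_{i,0}$ for some $i,j\ge1$. Its woods are connected by face flips. However, any two woods of these two forms differ on at least four edges, so one of its woods is $T_{0,0}$. This is a contradiction.

So some representation in the morph corresponds to $T_{0,0}$. In this wood, the path $x_0\to\dots\to x_m\to X_g$ is green, and $x_1,\dots,x_m$ have no other incoming edges. For $1\le h<m$, the diagonal of $\Delta(x_{h+1})$ therefore carries exactly two gaps. One covers the vertical side of $\Delta(x_h)$, and the other covers its horizontal side. If their fractions are $\mu$ and $1-\mu$, then the areas of the two triangles have ratio $\mu(1-\mu)\le1/4$. Hence $\Delta(x_1)$ has a side of length at most $2^{1-m}=2^{7-n}$ times the diameter. ∎

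For the length, we adapt the winding argument of Alamdari et al. [3].

**Theorem 5.** *For all sufficiently large $n$, some $n$-vertex plane triangulation has two RT-representations such that every piecewise linear triangle morph between them has length at least $n/9-\mathcal O(1)$.*

*Proof.* Let $m$ be the largest multiple of three with $3m+4\le n$. Take nested triangles $v_{i,0},v_{i,1},v_{i,2}$ for $i=0,\dots,m$, with second indices modulo three and $v_{0,0}=X_r$. Add the directed edges $v_{i+1,j}\to v_{i,j}$ and $v_{i+1,j}\to v_{i,j+1}$. Place a vertex $u$ in the innermost triangle, with three outgoing edges. Insert the remaining vertices, at most eight, in the same way into faces inside that triangle.

For $i\ge1$, let $T_1$ contain the edges $v_{i,j+1}\to v_{i,j}$, and let $T_2$ contain their reverses. Let $R_1,R_2$ be corresponding RT-representations.

Give $v_{i,j}$ the common color of the edges that enter it from inside its own level. The three vertices of a level have distinct colors. By (S1), $v_{i+1,j}$ also has the color of the edge that enters it along its level. This is the third color at the tail of that edge. Hence $v_{i+1,j}$ has the color of $v_{i,j}$ in $T_1$, and the color of $v_{i,j+1}$ in $T_2$. So the path $v_{0,0},\dots,v_{m,0}$ is entirely red in $T_1$, and it cycles through the colors $m/3$ times in $T_2$.

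In any triangle representation, let $g$ be the centroid of $\Delta(u)$. Let $\omega$ be the winding angle around $g$ of a curve that runs from the centroid of $\Delta(v_{0,0})$ through the triangles of this path, in order, to the centroid of $\Delta(v_{m,0})$. By convexity, $\omega$ does not depend on the curve, and it varies continuously during a morph. In a linear morph, the vector from $g$ to another centroid moves linearly and never vanishes, so it turns by less than $\pi$. Thus $\omega$ changes by less than $2\pi$ per step.

In $R_1$ and $R_2$, the red, blue, and green triangle of each level bound the region containing $g$ by a horizontal, a vertical, and a diagonal side. Seen from $g$, their directions therefore lie in $(0,\pi)$, $(\pi/2,3\pi/2)$, and $(\pi,5\pi/2)$, respectively. Among the translates of these intervals by multiples of $2\pi$, only consecutive ones intersect. It follows that $|\omega(R_1)|<\pi$ and $|\omega(R_2)|>2\pi m/3-\pi$. So more than $m/3-1$ steps are needed. ∎

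## 7 Conclusions and Open Problems

For plane triangulations, we have determined the worst-case resolution of RT-morphs and the worst-case length of triangle morphs between RT-representations, both up to constant factors. Quadratic length suffices for the optimal resolution, and arbitrary triangles make every pair morphable.

Theorem 3 does not cover all triangle representations as inputs. A representation may have several spare corners, or points where two corners meet a side of a third triangle. Our proof of Lemma 8 relies on there being only one spare corner. Does the linear bound hold for all triangle representations, and for plane graphs that are not triangulated? We also do not know whether it can be achieved with point contacts only.

## References

1. P. Angelini, S. Chaplick, S. Cornelsen, G. Da Lozzo, V. Roselli. Morphing contact representations of graphs. SoCG 2019; arXiv:1903.07595. Journal version: Morphing triangle contact representations of triangulations. *Discrete Comput. Geom.* 70:991–1024, 2023.
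2. N. Aerts, S. Felsner. Straight line triangle representations. *Discrete Comput. Geom.* 57, 2017.
3. S. Alamdari et al. How to morph planar graph drawings. *SIAM J. Comput.* 46, 2017.
4. F. Barrera-Cruz, P. Haxell, A. Lubiw. Morphing Schnyder drawings of planar triangulations. *Discrete Comput. Geom.* 61, 2019.
5. S. S. Cairns. Deformations of plane rectilinear complexes. *Amer. Math. Monthly* 51, 1944.
6. S. Chaiken. A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3, 1982.
7. E. W. Chambers, J. Erickson, P. Lin, S. Parsa. How to morph graphs on the torus. SODA 2021.
8. S. Chaplick, P. Kindermann, J. Klawitter, I. Rutter, A. Wolff. Morphing rectangular duals. arXiv:2112.03040.
9. G. Di Battista, F. Frati. From Tutte to Floater and Gotsman: On the resolution of planar straight-line drawings and morphs. GD 2021.
10. J. Erickson, P. Lin. Planar and toroidal morphs made easier. arXiv:2106.14086.
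11. M. S. Floater, C. Gotsman. How to morph tilings injectively. *J. Comput. Appl. Math.* 101, 1999.
12. H. de Fraysseix, P. Ossona de Mendez, P. Rosenstiehl. On triangle contact graphs. *Combin. Probab. Comput.* 3, 1994.
13. R. Haas et al. Planar minimally rigid graphs and pseudo-triangulations. *Comput. Geom.* 31, 2005.
14. R. Kenyon, S. Sheffield. Dimers, tilings and trees. *J. Combin. Theory Ser. B* 92, 2004.
15. R. J. Lipton, D. J. Rose, R. E. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.* 16, 1979.
16. W. Schnyder. Embedding planar graphs on the grid. SODA 1990.

## A Appendix

**Proof of Lemma 8.** Adding arcs only helps, so we may assume that a shared corner has a single equation of the form (2). We take $v$ to be the vertex used in that equation.

Let $\Sigma$ be a set of at most two vertices of $H$. Let $Z\supseteq\Sigma$ be the set of vertices from which every path in $\mathcal D$ to a root meets $\Sigma$. We prove the following.

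> *Either $Z=\Sigma$, or $Z$ is contained in a single side.*

In the second case $\Sigma$ will consist of the two ends of that side, so the choice $\Sigma=\emptyset$ gives the first statement of the lemma. No side contains all three corners of a piece or a gap, so Menger's theorem gives the second.

A vertex in $Z\setminus\Sigma$ is not a root, and all its out-neighbors are in $Z$. Conversely, a non-root whose out-neighbors are all in $Z$ belongs to $Z$.

Call a side *spanned* if both its ends are in $Z$. We make one exception: in a flush scheme, the stretched edge, regarded as a side of $v$, is spanned only if all three corners of $D(v)$ are in $Z$. This side hosts no vertex. Thus the host of any vertex in $Z\setminus\Sigma$ is spanned, and all vertices on spanned sides are in $Z$.

Each vertex of $G$ has zero, one, or three spanned sides. Let $U_1$ and $U_3$ be the sets of vertices with one and three spanned sides, and let $U=U_1\cup U_3$. If $p$ is free or shared and lies in $Z\setminus\Sigma$, then $v\in U_3$ by (2).

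**The case $|U|\le1$.** If $U=\emptyset$, then $Z=\Sigma$. Otherwise, let $U=\{u\}$. No corner of $u$ is hosted by a side of $u$. So every end of a spanned side is in $\Sigma$ or is a free or shared $p$.

If $u\in U_1$, then $\Sigma$ consists of the two ends of the spanned side, and $Z$ lies on this side. If $u\in U_3$, then $u=v$, $\Sigma=\{a,b\}$, and $p\in Z\setminus\Sigma$. Hence $o\in Z\setminus\Sigma$, and the host of $o$ is spanned. This is impossible, since $o$ does not lie on $D(v)$.

From now on we assume $|U|\ge2$ and derive a contradiction.

**A planar graph.** Let $Q$ be the simple graph on $U\cup\{\infty\}$ in which two vertices of $U$ are adjacent if their spanned sides meet, and $\infty$ is adjacent to all of $U_1$. Let $K$ be the union of the spanned sides and the pieces of $U_3$.

We claim that, for each movable $u\in U_1$, the interior of $D(u)$ lies in the unbounded component of the complement of $K$. The third corner of $D(u)$ is not in $Z$, so it has a path to a root that avoids $Z$. The vertices of this path are not on $K$. Each arc of the path can be drawn through a gap, through the outer face, or through the interior of a piece that has the head of the arc as a corner. Such a piece does not belong to $U_3$. The resulting curve avoids $K$ and ends on the outer face, which proves the claim. The sides of $X_r$ and $X_b$ border the outer face directly.

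We can therefore draw $Q-\infty$ in a thin neighborhood of $K$, and join $\infty$ to each $u\in U_1$ through $D(u)$, or through the outer face if $u$ is not movable. This drawing is plane. Around $u\in U_1$, the edges appear in the order of their contacts along the spanned side, followed by $u\infty$.

**Counting edges.** A *pair* $(u,x)$ consists of a vertex $u\in U$ and an end $x$ of a spanned side of $u$. There are $2|U_1|+3|U_3|$ pairs. A pair $(u,x)$ *carries* the edge $uu'$ of $Q$ if $x$ lies on a spanned side of $u'\ne u$. Each pair carries at most one edge. Each edge of $Q-\infty$ is carried by some pair, because every contact contains a corner.

The number of edges of $Q-\infty$ falls short of the number of pairs only in the following ways.

- At a vertex of $\Sigma$, there may be one pair that carries nothing, or two pairs that carry the same edge. This loses at most one per vertex.
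- The same may happen at a free or shared $p\notin\Sigma$. This loses at most one, and only if $v\in U_3$.
- In a flush scheme, the pairs of $v$ at both ends of the stretched edge may carry the same edge. This loses one, and only if $v\in U_3$.

Adding the $|U_1|$ edges at $\infty$, we get $|E(Q)|\ge3|U|-2$ if $v\notin U_3$, and $|E(Q)|\ge3|U|-3$ if $v\in U_3$. Planarity gives $|E(Q)|\le3|U|-3$. Hence $v\in U_3$, and $Q$ is maximal planar.

**The contradiction.** Since $v$ is not adjacent to $\infty$, the graph $Q$ has at least five vertices. The neighbors of $\infty$ therefore form a cycle $C$ with vertex set $U_1$. Call the edges of $Q-\infty$ that are not on $C$ *deep*. Their number is
$$3|U|-3-2|U_1|\ =\ 3|U_3|+|U_1|-3\ \ge\ 3|U_3|.$$

An edge carried by a pair $(u,x)$ with $u\in U_1$ is consecutive with $u\infty$ around $u$, and so lies on $C$. Thus deep edges are carried only by the $3|U_3|$ pairs of vertices in $U_3$. These pairs must then all carry deep edges, and no two may carry the same one.

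Now consider the pair $(v,p)$. If $p$ is free, it carries no edge. If $p$ is flush, it carries the same edge as the pair of $v$ at the other end of the stretched edge. If $p$ is shared and $(v,p)$ carries a deep edge $vw$, then $(w,p)$ carries this edge as well, so $w\in U_3$. Each case is a contradiction. ∎
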